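\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{An Inviscid Approach to Finite-Energy Solutions\\
for Transonic Nozzle and Spherically Symmetric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chen and Schrecker on global finite-energy entropy solutions of the isentropic Euler equations, for nozzle flows and for spherically symmetric flows, with any adiabatic exponent $\gamma>1$. We use no artificial viscosity, modified pressure, or artificial boundary. The geometric source is instead truncated from one side. This yields bounded approximate solutions that satisfy exact entropy inequalities. The higher integrability of both the density and the velocity in a nozzle then follows from a single local interaction lemma. Since this lemma does not involve the ends of the nozzle, closed and unbounded ends need no separate treatment. When both end-states are at rest, the cross-sectional area may be any positive $C^1$ function.
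\end{abstract}

\section{Introduction}

This paper deals with the global existence of entropy solutions of the isentropic Euler equations with geometric terms:
\begin{equation}\label{euler}
\begin{cases}
\rho_t+m_x+\frac{A'(x)}{A(x)}\,m=0,\\[1mm]
m_t+\big(\frac{m^2}{\rho}+p(\rho)\big)_x+\frac{A'(x)}{A(x)}\,\frac{m^2}{\rho}=0.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $m=\rho u$ is the momentum, and $p(\rho)=\kappa\rho^\gamma$, with $\gamma>1$ and $\kappa=\frac{(\gamma-1)^2}{4\gamma}$. We write $U=(\rho,m)$ and $F(U)=(m,\rho u^2+p)$. The Cauchy data
\begin{equation}\label{data}
U|_{t=0}=U_0=(\rho_0,m_0)
\end{equation}
may be unbounded, may contain vacuum, and may have different end-states at $x=\pm\infty$. A function $A:\R\to(0,\infty)$ represents the cross-sectional area of a nozzle. The choice $A=\omega_nx^{n-1}$, $x>0$, gives spherically symmetric flow in $\R^n$.

Liu \cite{Liu} solved the nozzle problem for data of small variation away from sonic and vacuum states. Bounded solutions with large data were obtained by compensated compactness, under restrictions on the geometry or the data; see \cite{CG,Tsuge,CHY}. The finite-energy theory began with LeFloch--Westdickenberg \cite{LW}. They treated data of finite mass and $\gamma\le\frac53$, both in spherical symmetry and in nozzles whose area is bounded above and below. Chen--Perepelitsa \cite{CP1} extended the underlying compactness theorem to all $\gamma>1$, and applied it in \cite{CP2} to viscous approximations of spherically symmetric flows. Chen--Schrecker \cite{CS} then considered all $\gamma>1$, different end-states, and $C^2$ nozzles with either
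\begin{equation}\label{left}
A'/A\in L^\infty(\R),\qquad A'\in L^1(-\infty,0),
\end{equation}
or
\begin{equation}\label{right}
A'/A\in L^\infty(\R),\qquad A'\in L^1(0,\infty),
\end{equation}
as well as spherical symmetry. For later work on the spherical problem, again by viscous approximation, see Schrecker \cite{Sch} and Chen--Wang \cite{CW}.

The proof in \cite{CS} solves a parabolic system with a modified pressure on expanding intervals. Most of its length goes into keeping the viscous density positive and bounded, and into controlling the errors from several coupled parameters. Its central estimate, for $\rho|u|^3$, comes from integrating an entropy equation from the far field. We replace these arguments by two observations.

First, the source in \eqref{euler} is $-\frac{A'}{A}u\,U$, which changes $\rho$ and leaves $u$ fixed. If we cap the growth rate $-\frac{A'}{A}u$ from above, the Riemann invariants grow at most exponentially in time. The cap only removes very fast gas, so it lowers the energy. Bounded entropy solutions of the capped system are therefore easy to construct, and their entropy dissipation is controlled by the energy.

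Second, the estimate for $\rho|u|^3$ is local, provided that some bounded interval contains a definite amount of gas. We test the equation for the entropy of Lions--Perthame--Tadmor \cite{LPT}, whose flux is cubic, against a function of the amount of \emph{slow} gas to the left of $x$. The resulting error is absorbed by means of the estimate for $\rho^{\gamma+1}$, which follows from the same identity.

Apart from Murat's lemma, we quote two theorems, both about the system with $A\equiv1$; they are stated in \S\ref{sec:quoted}. One is the compactness theorem of \cite{CP1}, which is also the external input of \cite{CS}. The other is the classical existence theorem for bounded data, which takes the place of the parabolic theory in \cite{CS}. No result of \cite{CS} is used. We prove the two main theorems of that paper, which are existence statements. We do not study the convergence of its particular viscous approximation.

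Several ingredients are borrowed. Approximation by bounded inviscid solutions, and the estimate of $\rho^{\gamma+1}$ through the primitive of the density, appear in \cite{LW}, which is the earlier work closest to ours in method. Fractional steps for gas dynamics with sources are due to Ding--Chen--Luo \cite{DCL2}, and the relative energy argument for finite propagation speed is that of Dafermos \cite{Daf}. Lemma \ref{lem:int}(i) is a form of the interaction identity associated with Varadhan, Tartar, and Bony; see \cite[\S2]{GP}. The flux estimate in \S\ref{sec:sph} follows \cite{LPT,LW,CP2,Sch}. To our knowledge, the one-sided truncation and the local velocity estimate are new in this problem.

The paper is organized as follows. In \S2 we collect the facts about entropies and state the main theorems. The approximate solutions are constructed in \S3 and estimated in \S4. We pass to the limit in \S5, and treat spherical symmetry in \S6.

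\section{Entropy Solutions and Main Theorems}

\subsection{Entropy}

A \emph{state} is either a pair $U=(\rho,m)$ with $\rho>0$, or the vacuum $U=0$, where we put $u=0$. Set
\[
\theta=\frac{\gamma-1}{2},\qquad \lambda=\frac{1-\theta}{2\theta}>-\frac12,\qquad W=W(U)=|u|+\rho^\theta .
\]
The set $\{W\le R\}=\{\rho\ge0,\ |m|+\rho^{1+\theta}\le R\rho\}$ is compact and convex. Also, $\rho W^3$ is comparable to $\rho|u|^3+\rho^{\gamma+\theta}$.

Let $\mu$ be the probability measure on $(-1,1)$ proportional to $(1-s^2)^\lambda\,ds$. If $\psi=\psi(\xi)$ is convex, or a difference of convex functions, it generates the weak entropy pair
\[
\eta^\psi=\rho\int\psi(u+\rho^\theta s)\,d\mu(s),\qquad
q^\psi=\rho\int(u+\theta\rho^\theta s)\,\psi(u+\rho^\theta s)\,d\mu(s).
\]
We also need
\[
\zeta^\psi:=\rho\,\eta^\psi_\rho+m\,\eta^\psi_m
=\eta^\psi+\theta\rho^{1+\theta}\int s\,\psi'(u+\rho^\theta s)\,d\mu(s).
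\]
These three functions are continuous for $\rho>0$ and are $O(\rho)$ on each set $\{W\le R\}$. The generators $1$ and $\xi$ give the pairs $(\rho,m)$ and $(m,\rho u^2+p)$. The generator $\frac12\xi^2$ gives the mechanical energy:
\[
\eta^*=\tfrac12\rho u^2+h(\rho),\qquad \zeta^*=\eta^*+p,\qquad q^*=u\zeta^*,
\qquad\text{where } h(\rho)=\frac{\kappa\rho^\gamma}{\gamma-1}.
\]
Note that $\eta^*$ is comparable to $\rho W^2$.

\begin{lemma}\label{lem:ent}
{\rm(i)} For $\psi_\#=\frac12\xi|\xi|$, there is $M=M(\gamma)$ such that
\[
|\eta^\#|+|\zeta^\#|\le M\rho W^2,\qquad
M^{-1}\rho W^3\le q^\#\le M\rho W^3,\qquad u\zeta^\#\le q^\#.
\]
{\rm(ii)} For $\psi\in C_c^2(\R)$, there is $M=M(\gamma,\psi)$ such that $\eta^\psi=q^\psi=0$ when $W>M(1+\rho^\theta)$, and
\begin{align}
|\eta^\psi|+|q^\psi|+|u\zeta^\psi|&\le M(1+\eta^*),\label{c1}\\
(1+W)|\eta^\psi|+|q^\psi|&\le M\big(1+\rho+\rho^{\frac{1+\theta}{2}}\big).\label{c2}
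\end{align}
\end{lemma}

\begin{proof}
Write $c=\rho^\theta$.

(i) The upper bounds are immediate. For the lower bound, write
\[
\frac{q^\#}{\rho}=u\int\psi_\#(u+cs)\,d\mu+\theta c\int s\,\psi_\#(u+cs)\,d\mu .
\]
Since $\psi_\#$ is odd and strictly increasing and $\mu$ is even, the first term is positive for $u\ne0$ and the second for $c>0$. The sum is continuous and homogeneous of degree three in $(u,c)$, so it is at least $W^3/M$. Finally,
\[
u\zeta^\#-q^\#=\frac{\theta\rho c}{2}\int s\operatorname{sgn}(u+cs)\,(u^2-c^2s^2)\,d\mu
=-\frac{\theta\rho c}{2}\int|s|\,(c^2s^2-u^2)_+\,d\mu\le0,
\]
because the first integrand is odd on $\{c|s|<|u|\}$.

(ii) The support property and \eqref{c1} follow directly from the formulas, as does \eqref{c2} for $\rho\le1$. Let $\rho\ge1$. The integrands vanish outside an $s$-interval of length $\ell\le M/c$, and such an interval has $\mu$-measure at most $M(\ell+\ell^{1+\lambda})$. The left side of \eqref{c2} is therefore at most
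$M\rho c\,(c^{-1}+c^{-1-\lambda})=M(\rho+\rho^{(1+\theta)/2})$.
\end{proof}

\subsection{Entropy Solutions}

Double integrals without a stated domain are taken over $t>0$ and all $x$.

\begin{definition}\label{def:sol}
A measurable, state-valued function $U$ is an \emph{entropy solution} of \eqref{euler}--\eqref{data} if the following hold.
\begin{enumerate}
\item[(i)] For every $\phi\in C_c^\infty([0,\infty)\times\R)$,
\begin{align*}
&\iint(\rho\phi_t+m\phi_x)A\,dx\,dt+\int\rho_0\,\phi(0,x)A\,dx=0,\\
&\iint\big((m\phi_t+\rho u^2\phi_x)A+p(\rho)(A\phi)_x\big)\,dx\,dt+\int m_0\,\phi(0,x)A\,dx=0.
\end{align*}
\item[(ii)] For every convex $\psi$ with $\psi(\xi)=o(\xi^2)$ as $|\xi|\to\infty$,
\[
(A\eta^\psi)_t+(Aq^\psi)_x+A'\,(u\zeta^\psi-q^\psi)\le0
\qquad\text{in distributions.}
\]
\end{enumerate}
\end{definition}

Let $(\rho_\pm,\rho_\pm u_\pm)$ be the end-states, with $\rho_\pm\ge0$, and with $u_\pm=0$ if $\rho_\pm=0$. Fix smooth monotone functions $(\bar\rho,\bar u)(x)$ equal to $(\rho_\pm,u_\pm)$ for $\pm x\ge L_0$, and put $\bar U=(\bar\rho,\bar\rho\bar u)$. The relative energy is
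\begin{equation}\label{rel}
\bar\eta=\tfrac12\rho(u-\bar u)^2+h(\rho)-h(\bar\rho)-h'(\bar\rho)(\rho-\bar\rho),
\qquad E[U]=\int_\R\bar\eta\,A\,dx .
\end{equation}
Extended by $+\infty$ to pairs that are not states, $\bar\eta$ is a nonnegative, convex, lower semicontinuous function of $U$. Since $|\bar\eta-\eta^*|\le M(1+\rho+|m|)\le\frac12\eta^*+M'$, we have
\begin{equation}\label{equiv}
M^{-1}(1+\eta^*)\le1+\bar\eta\le M(1+\eta^*).
\end{equation}
In particular, boundedness of $E$ does not depend on how $(\bar\rho,\bar u)$ connects the end-states. We choose $\bar\rho$ so that $h'(\bar\rho)$ is also $C^1$.

\subsection{Main Theorems}

\begin{theorem}[Transonic nozzle solutions]\label{thm:main}
Let $\gamma>1$, and let $A\in C^1(\R)$ be positive, with
\begin{equation}\label{H}
\bar u\,A'/A\in L^\infty(\R),\qquad \bar u\,A'\in L^1(\R).
\end{equation}
If $U_0\in L^1_\loc(\R)$ and $E[U_0]<\infty$, then \eqref{euler}--\eqref{data} has a global entropy solution such that $\sup_{0\le t\le T}E[U(t)]<\infty$ for every $T>0$, and
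\begin{equation}\label{Lp}
\rho\in L^{\gamma+1}_\loc,\qquad m\in L^{\frac{3(\gamma+1)}{\gamma+3}}_\loc
\end{equation}
on $[0,\infty)\times\R$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 2.1]{CS}, and adds the endpoint exponents. Indeed, that paper works under the normalization $u_+=0$ in case \eqref{left}, and symmetrically $u_-=0$ in case \eqref{right}; see \cite[\S2.2 and \S6]{CS}. Either combination implies \eqref{H}. If both \eqref{left} and \eqref{right} hold, then \eqref{H} holds for all end-states. If $u_+=u_-=0$, it holds for every $A$.
\end{remark}

\begin{remark}
The normalization is attributed in \cite{CS} to Galilean invariance. System \eqref{euler} lacks this invariance when $A$ is not constant, and the normalization cannot be dropped. Take $A=e^x$, which satisfies \eqref{left}, with $\rho_+=u_+=1$ and $U_0=\bar U$. Suppose that a weak solution, weakly continuous in $t$, had $E[U(t)]<\infty$ for all $t$. By lower semicontinuity and Baire's theorem, $E[U(t)]$ would be bounded on some interval $(t_1,t_2)$. Then $U(t,x+j)\to(1,1)$ in $L^1((t_1,t_2)\times(0,1))$ as $j\to\infty$. This contradicts $\rho_t+m_x+m=0$.
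\end{remark}

\begin{theorem}[Spherically symmetric solutions]\label{thm:sph}
Let $\gamma>1$, $n\ge2$, and $A=\omega_nx^{n-1}$ for $x>0$. Let $U_0$ be measurable, with
\[
E_*[U_0]:=\int_0^\infty\eta^*(U_0)\,x^{n-1}\,dx<\infty .
\]
Then there is a global entropy solution in $x>0$ that satisfies \eqref{Lp} on $[0,\infty)\times(0,\infty)$, and $E_*[U(t)]\le E_*[U_0]$ for all $t\ge0$. The identities in Definition {\rm\ref{def:sol}(i)} hold for all $\phi\in C_c^\infty([0,\infty)^2)$, with no condition on $\phi$ at $x=0$.
\end{theorem}

This gives \cite[Theorem 2.2]{CS}. As in \cite[\S7]{CS}, the unweighted bounds \eqref{Lp} are local away from the origin.

\subsection{Results for the Homogeneous System}\label{sec:quoted}

The first result is due to DiPerna \cite{DiP}, Ding--Chen--Luo and Chen \cite{DCL1}, Lions--Perthame--Tadmor \cite{LPT}, and Lions--Perthame--Souganidis \cite{LPS}.

\begin{quoted}\label{thm:A}
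Let $\gamma>1$, and let $U_0$ be measurable with $W(U_0)\le R$. Then $U_t+F(U)_x=0$ has a solution on $[0,\infty)\times\R$ such that $W(U)\le R$ and
\[
\iint(\eta^\psi\phi_t+q^\psi\phi_x)\,dx\,dt+\int\eta^\psi(U_0)\,\phi(0,x)\,dx\ge0
\]
for all convex $\psi\in C^2(\R)$ and all nonnegative $\phi\in C_c^\infty([0,\infty)\times\R)$.
\end{quoted}

By mollification, every convex $\psi$ is allowed, and so are compactly supported Lipschitz test functions, here and below. We take the representative of $U$ that is weak-$*$ continuous in $t$. It has values in $\{W\le R\}$ for every $t$. For convex $\psi$, the entropy $\eta^\psi$ is convex in $U$ \cite{LPT}. Hence weak lower semicontinuity gives
\begin{equation}\label{strip}
\Big[\int\eta^\psi\phi\,dx\Big]_{t=t'}^{t=t''}\le\int_{t'}^{t''}\!\!\int(\eta^\psi\phi_t+q^\psi\phi_x)\,dx\,dt
\end{equation}
for $t'=0$ and for a.e.\ $t'>0$, and for \emph{every} $t''>t'$.

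The second result is the compactness theorem of Chen--Perepelitsa \cite[\S\S5--8]{CP1}. Let $\Omega=(0,\infty)\times I$, where $I\subset\R$ is an open interval.

\begin{quoted}\label{thm:B}
Let $\gamma>1$, and let $U^k$ be a sequence for which $\rho^{\gamma+1}+\rho|u|^3+\rho^{\gamma+\theta}$ is bounded in $L^1_\loc(\Omega)$. Suppose that $\eta^\psi(U^k)_t+q^\psi(U^k)_x$ is precompact in $H^{-1}_\loc(\Omega)$ for each $\psi\in C_c^2(\R)$. Then a subsequence of $U^k$ converges a.e.\ in $\Omega$.
\end{quoted}

\begin{corollary}\label{cor:cc}
Theorem {\rm\ref{thm:B}} remains true if precompactness in $H^{-1}_\loc$ is replaced by local boundedness in the space of measures.
\end{corollary}

\begin{proof}
Since $\gamma+1=2(1+\theta)$, estimate \eqref{c2} bounds $\eta^\psi(U^k)$ and $q^\psi(U^k)$ in $L^r_\loc$, where $r=\min\{\gamma+1,4\}>2$. By Murat's lemma \cite{Mur}, a sequence that is locally bounded both in measures and in $W^{-1,r}$, $r>2$, is precompact in $H^{-1}_\loc$.
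\end{proof}

\section{Inviscid Approximate Solutions}\label{sec:approx}

For a large integer $N$, let $I_N=[-N,N]$. Let $A_N$ be the continuous function that equals $A$ on $I_N$ and is constant on each component of $\R\setminus I_N$. Put $a=A_N'/A_N\in L^\infty(\R)$. The approximate system is
\begin{equation}\label{approx}
U_t+F(U)_x+b\,U=0,\qquad b=b(x,u):=\max\{a(x)u,\,-N|a(x)|\}.
\end{equation}
Thus
\begin{equation}\label{beta}
b=au+\beta,\qquad 0\le\beta\le|au|\,\mathbf 1_{\{|u|>N\}},\qquad |b|\le|au| .
\end{equation}
The approximate data are $U_0^N=U_0$ on $\{x\in I_N:W(U_0)\le N\}$, and $U_0^N=\bar U$ elsewhere. In this section $N$ is fixed, and we set $R=\|W(U_0^N)\|_\infty$ and $B=N\|a\|_\infty$.

\begin{theorem}\label{thm:approx}
There is $U=U^N$ with $W(U)\le Re^{\theta Bt}$ such that
\begin{equation}\label{ei}
\iint\big(\eta^\psi\phi_t+q^\psi\phi_x-b\,\zeta^\psi\phi\big)\,dx\,dt+\int\eta^\psi(U_0^N)\,\phi(0,x)\,dx\ge0
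\end{equation}
for all convex $\psi$ and all nonnegative $\phi\in C_c^\infty([0,\infty)\times\R)$.
\end{theorem}

\begin{proof}
We omit the superscript $\psi$ and argue in three steps.

\smallskip
1. \emph{The scheme.} Let $0<\tau\le1$, $t_j=j\tau$, and $U^\tau(0)=U_0^N$. On $[t_{j-1},t_j)$, let $U^\tau$ be a solution from Theorem \ref{thm:A} with data $U^\tau(t_{j-1})$. Let $V_j$ be its weak-$*$ trace at $t_j$, and put
\[
U^\tau(t_j)=e^{-\tau b_j}V_j,\qquad b_j=b(x,u(V_j)).
\]
This step preserves $u$ and multiplies $\rho$ by at most $e^{B\tau}$. Hence $W(U^\tau)\le Re^{\theta Bt}$.

Let $V^\tau$, $b^\tau$, $\phi^\tau$ equal $V_j$, $b_j$, $\phi(t_j,\cdot)$ on $[t_{j-1},t_j)$. We sum \eqref{strip} over the strips and use $\frac{d}{d\sigma}\eta(e^{\sigma}V)=\zeta(e^{\sigma}V)$ to obtain
\begin{multline}\label{disc}
\iint\big(\eta(U^\tau)\phi_t+q(U^\tau)\phi_x\big)\,dx\,dt+\int\eta(U_0^N)\,\phi(0,x)\,dx\\
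\ge\iint\phi^\tau b^\tau\int_0^1\zeta\big(e^{-\sigma\tau b^\tau}V^\tau\big)\,d\sigma\,dx\,dt .
\end{multline}

\smallskip
2. \emph{Convergence of $U^\tau$.} As a functional of $\phi$, the right side of \eqref{disc} is a measure, locally bounded uniformly in $\tau$. The difference of the two sides is a nonnegative distribution that stays bounded on each fixed $\phi$, so it is also such a measure. Hence $\eta(U^\tau)_t+q(U^\tau)_x$ is locally bounded in measures for every convex $\psi$. Each $\psi\in C_c^2$ is a difference of two convex functions. By Corollary \ref{cor:cc}, $U^\tau\to U$ a.e.\ along a sequence $\tau\to0$, and $W(U)\le Re^{\theta Bt}$.

\smallskip
3. \emph{Convergence of $V^\tau$.} Apply \eqref{strip} between $t\in(t_{j-1},t_j)$ and $t_j$, and integrate in $t$. This gives
\[
\iint\eta(V^\tau)\,\phi\,dx\,dt\le\iint\eta(U^\tau)\,\phi\,dx\,dt+O(\tau).
\]
The choices $\psi=\pm1,\pm\xi$ show that $V^\tau\to U$ weak-$*$ on bounded sets. The choice $\psi=\frac12\xi^2$ then gives
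\[
\limsup_{\tau\to0}\iint\Big(\eta^*(V^\tau)-\eta^*(U)-\big(h'(\rho)-\tfrac12u^2,\;u\big)\cdot(V^\tau-U)\Big)\phi\,dx\,dt\le0 .
\]
The expression in brackets is the energy density \eqref{rel} of $V^\tau$ relative to $U$. It is nonnegative, so it tends to zero a.e.\ along a subsequence. Therefore the density of $V^\tau$ tends to $\rho$ a.e., and its velocity tends to $u$ a.e.\ on $\{\rho>0\}$. Since $\zeta=O(\rho)$, bounded convergence in \eqref{disc} yields \eqref{ei}.
\end{proof}

The left side of \eqref{ei} equals $\int\phi\,dD^\psi$ for a Radon measure $D^\psi$ on $[0,\infty)\times\R$. This measure is linear in $\psi$, nonnegative for convex $\psi$, and zero for affine $\psi$. Let $D\ge0$ be the measure for $\psi=\frac12\xi^2$. If $\psi'$ is Lipschitz, both functions $\frac12\|\psi''\|_\infty\xi^2\pm\psi$ are convex. Therefore
\begin{equation}\label{bal}
\eta^\psi_t+q^\psi_x=-b\,\zeta^\psi-D^\psi,\qquad |D^\psi|\le\|\psi''\|_\infty\,D,
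\end{equation}
with the initial data taken in the sense of \eqref{ei}.

\section{Uniform Estimates}\label{sec:unif}

In this section, $U=U^N$ and $T>0$ is fixed. The constants $M$ may depend on $T$, on the data, and on the interval under consideration, but not on $N$. All statements hold for $N$ sufficiently large.

We begin with the energy. This is the only place where \eqref{H} is used.

\begin{proposition}\label{prop:energy}
The energy $E_N(t):=\int\bar\eta\,A_N\,dx$ satisfies $E_N(t)\le M$ for a.e.\ $t\le T$. Moreover, for every bounded interval $K$,
\begin{equation}\label{local}
\esssup_{0<t<T}\int_K\eta^*\,dx+D\big([0,T)\times K\big)\le M .
\end{equation}
\end{proposition}

\begin{proof}
Put $\bar p=p(\bar\rho)$ and $w=\frac12\bar u^2-h'(\bar\rho)$, so that $\bar\eta=\eta^*-\bar um+w\rho+\bar p$. Define
\begin{align*}
\bar\zeta&:=\zeta^*-\bar um+w\rho=\bar\eta+p-\bar p
=\rho\big(\tfrac12(u-\bar u)^2+h'(\rho)-h'(\bar\rho)\big),\\
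\bar q&:=q^*-\bar u(\rho u^2+p)+wm+\bar u\bar p
=u\bar\zeta-\bar u(p-\bar p)=(u-\bar u)\bar\zeta+\bar u\bar\eta,\\
r&:=-\bar u'(\rho u^2+p)+w'm+(\bar u\bar p)' .
\end{align*}
Equation \eqref{bal} for $\psi=1,\xi,\frac12\xi^2$ gives $\bar\eta_t+\bar q_x=-b\bar\zeta-D+r$. Since $A_Nb=A_N'u+A_N\beta$, this becomes
\begin{equation}\label{enid}
(A_N\bar\eta)_t+(A_N\bar q)_x+A_N(D+\beta\bar\zeta)=A_Nr-A_N'\bar u\,(p-\bar p).
\end{equation}
Here $\beta\bar\zeta\ge0$ for large $N$, because $\beta$ vanishes unless $|u|>N$.

We check that there is no flux at infinity. For $|x|>N\ge L_0$, we have $\bar\eta_t+\bar q_x\le0$, and $\bar\eta=0$ initially. For bounded $\rho$, the quantity $\rho\,(h'(\rho)-h'(\rho_\pm))^2$ is at most a constant times $h(\rho)-h(\rho_\pm)-h'(\rho_\pm)(\rho-\rho_\pm)$. Since $W$ is bounded for $t\le T$, the last formula for $\bar q$ gives $|\bar q|\le c_N\bar\eta$ in this region, for some constant $c_N$. Integration over backward cones of speed $c_N$ shows that $\bar\eta=\bar q=0$ for $|x|>N+c_Nt$.

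We may therefore integrate \eqref{enid} over $[0,t]\times\R$. The energy of $U_0^N$ is at most $E[U_0]$. Hence, for a.e.\ $t\le T$,
\begin{multline}\label{enineq}
E_N(t)+\int_{[0,t]\times\R}A_N\,dD+\int_0^t\!\!\int A_N\beta\bar\zeta\,dx\,dt'\\
\le E[U_0]+\int_0^t\!\!\int\big(A_Nr-A_N'\bar u\,(p-\bar p)\big)\,dx\,dt' .
\end{multline}
By \eqref{equiv}, $|r|+|p-\bar p|\le M(1+\bar\eta)$, and $r=0$ for $|x|>L_0$. By \eqref{H}, $|A_N'\bar u|\le MA_N$ and $\|A_N'\bar u\|_{L^1}\le M$. The last integral is thus at most $M\int_0^t(1+E_N)\,dt'$. Gronwall's inequality now bounds the left side of \eqref{enineq}. Estimate \eqref{local} follows from \eqref{equiv} and $\inf_KA>0$.
\end{proof}

Next we show that a fixed interval retains a definite amount of slow gas.

\begin{lemma}\label{lem:mass}
Suppose that $\rho_0\not\equiv0$. There are a compact interval $J$, a number $\delta>0$, and a nonnegative $\psi_\flat\in C_c^2(\R)$, all independent of $N$, such that the entropy $\eta^\flat$ generated by $\psi_\flat$ satisfies
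\[
\int_J\eta^\flat\,dx\ge\delta\qquad\text{for a.e. }t\le T .
\]
\end{lemma}

\begin{proof}
Let $v=\|\bar u\|_\infty$. For $\ell\ge1$, put
\[
\omega(t,x)=\min\Big\{1,\Big(2-\frac{|x|-vt}{\ell}\Big)_+\Big\},\qquad
y(t)=\int\rho\,\omega^2A_N\,dx .
\]
Then $y(0)\ge y_0>0$ for all large $\ell$ and $N$. Since $\omega_t+\bar u\omega_x\ge0$ and $|\omega_x|\le1/\ell$,
\[
2\omega(\omega_t+u\omega_x)\ge-\omega^2-\ell^{-2}(u-\bar u)^2 .
\]
The mass equation is $(A_N\rho)_t+(A_Nm)_x=-A_N\beta\rho$, and $\beta\rho\le|a|\rho u^2/N$ by \eqref{beta}. Proposition \ref{prop:energy} therefore gives
\[
y'\ge-y-M\ell^{-2}-M_\ell N^{-1},
\]
where $M$ does not depend on $\ell$. We fix $\ell$ large and then take $N$ large, to get $y\ge\frac12e^{-T}y_0$ on $[0,T]$. Thus $\int_J\rho\,dx\ge2\delta$ for $J=\{|x|\le2\ell+vT\}$ and some $\delta>0$.

Choose $\psi_\flat\ge0$ equal to $1$ on $[-k,k]$. Then $\psi_\flat\ge1-\xi^2/k^2$, so $\eta^\flat\ge\rho-2\eta^*/k^2$. By \eqref{local}, it suffices to take $k$ large.
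\end{proof}

The following lemma is the main step. It concerns two arbitrary balance laws.

\begin{lemma}[Interaction lemma]\label{lem:int}
Let $Q=(0,T)\times(x_-,x_+)$ be a bounded rectangle, and let $\omega\in C_c^1(x_-,x_+)$ with $0\le\omega\le1$. For $i=1,2$, let $\eta_i,q_i\in L^\infty(Q)$ be such that $\sigma_i:=\partial_t\eta_i+\partial_xq_i$ is a measure. Put $\Delta=\eta_1q_2-\eta_2q_1$. Assume that, for some $\Lambda\ge1$,
\[
\esssup_{0<t<T}\int_{x_-}^{x_+}\big(|\eta_1|+|\eta_2|\big)\,dx+\|q_1\|_{L^1(Q)}+|\sigma_1|(Q)\le\Lambda .
\]
\begin{enumerate}
\item[\rm(i)] If $\|q_2\|_{L^1(Q)}+|\sigma_2|(Q)\le\Lambda$, then $\big|\iint_Q\omega^2\Delta\,dx\,dt\big|\le M$.
\item[\rm(ii)] Suppose instead that $q_2\ge0$, that $|\sigma_2|\le\Lambda q_2+\nu$ for a measure $\nu\ge0$ with $\nu(Q)\le\Lambda$, and that $\int\omega\eta_1\,dx\ge\delta>0$ for a.e.\ $t$. Then
\[
\iint_Qq_2\,dx\,dt\le M\Big(1+\iint_Q|\Delta|\,dx\,dt\Big).
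\]
\end{enumerate}
The constant $M$ depends only on $\Lambda$, $x_+-x_-$, $\omega$, and, in {\rm(ii)}, on $\delta$.
\end{lemma}

\begin{proof}
Mollification in $(t,x)$ preserves the hypotheses on a slightly smaller rectangle, with $\delta/2$ in place of $\delta$. The conclusions pass to the limit by bounded convergence. We may thus assume that all the functions and measures are smooth.

Let $Y(t,x)=\int_{x_-}^x\omega\eta_1\,dx'$. Then $|Y|\le\Lambda$ and
\[
Y_x=\omega\eta_1,\qquad Y_t=-\omega q_1+Z,\qquad
Z:=\int_{x_-}^x(\omega\sigma_1+\omega'q_1)\,dx' .
\]
We have $\int_0^T\sup_x|Z|\,dt\le M$, and hence $\iint_Q|Z\eta_2|\,dx\,dt\le M$.

Let $g(x,Y)$ be a $C^1$ function with partial derivatives $g_x$ and $g_Y$. Evaluating it at $Y=Y(t,x)$, we find
\[
\partial_t(g\eta_2)+\partial_x(gq_2)=g_xq_2+g\sigma_2+g_Y\,(\omega\Delta+Z\eta_2).
\]
If $g(x_\pm,Y(t,x_\pm))=0$ for all $t$, integration over $Q$ gives
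\begin{equation}\label{key}
\Big|\iint_Q\big(g_xq_2+g\sigma_2+g_Y\,\omega\Delta\big)\,dx\,dt\Big|
\le M\sup_{x,\;|Y|\le\Lambda}\big(|g|+|g_Y|\big).
\end{equation}
For (i), take $g=\omega(x)Y$.

For (ii), choose $G\in C^1(\R;[0,1])$ with $G(0)=1$ and $G=0$ on $[\delta/2,\infty)$, and take
\[
g=\big(e^{\Lambda(x-x_-)}-1\big)\,G(Y)-\big(e^{\Lambda(x_+-x)}-1\big)\big(1-G(Y)\big).
\]
This vanishes at both ends, because $Y(t,x_-)=0$ and $Y(t,x_+)\ge\delta/2$. Moreover, $g_x\ge\Lambda(1+|g|)$. Hence
\[
g_xq_2+g\sigma_2\ge\Lambda q_2-|g|\,\nu ,
\]
and \eqref{key} gives the result.
\end{proof}

\begin{proposition}\label{prop:high}
Suppose that $\rho_0\not\equiv0$. For every bounded interval $K$,
\[
\int_0^T\!\!\int_K\big(\rho^{\gamma+1}+\rho W^3\big)\,dx\,dt\le M .
\]
\end{proposition}

\begin{proof}
On a fixed bounded interval, $|b|\le M|u|$ by \eqref{beta}.

\smallskip
1. \emph{The density.} Apply Lemma \ref{lem:int}(i) on a slightly larger interval, with $\omega=1$ on $K$, to the pairs $(\rho,m)$ and $(m,\rho u^2+p)$. These pairs and their sources $-b\rho$ and $-bm$ are bounded by $M(1+\eta^*)$. The hypotheses therefore follow from \eqref{local}. Since $\Delta=\rho p=\kappa\rho^{\gamma+1}$, we obtain the first bound.

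\smallskip
2. \emph{The velocity.} We may assume that $K$ is open and contains the interval $J$ of Lemma \ref{lem:mass}. Apply Lemma \ref{lem:int}(ii) on $Q=(0,T)\times K$, with $\omega=1$ on $J$, to
\[
(\eta_1,q_1)=(\eta^\flat,q^\flat),\qquad(\eta_2,q_2)=(\eta^\#,q^\#).
\]
By \eqref{bal} and Lemma \ref{lem:ent},
\[
|\sigma_1|\le M(1+\eta^*)+MD,\qquad|\sigma_2|\le Mq^\#+D .
\]
The hypotheses thus follow from \eqref{local} and Lemma \ref{lem:mass}.

Where $(\eta^\flat,q^\flat)\ne0$, we have $\rho W^2\le M(1+\rho^\gamma)$. Hence, by \eqref{c2},
\[
|\Delta|\le M\big(W\eta^\flat+|q^\flat|\big)\rho W^2
\le M\big(1+\rho^{\gamma+1}+\rho^{\gamma+\frac{1+\theta}{2}}\big).
\]
The last power is the geometric mean of $\rho^{\gamma+1}$ and $\rho^{\gamma+\theta}$, and $\rho^{\gamma+\theta}\le\rho W^3$. Let $X=\iint_Q\rho W^3\,dx\,dt$, which is finite for each $N$. Lemma \ref{lem:int}(ii), Step 1, and the Cauchy--Schwarz inequality give $X\le M(1+\sqrt X)$. Hence $X\le M$.
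\end{proof}

\begin{remark}
A local estimate needs a lower bound on the mass. For $A\equiv1$, the constant states $\rho=k^{-2}$, $u=k$ have bounded local energy and no dissipation, while $\rho|u|^3=k$.

Locality matters most when both ends are closed. A Gronwall argument in $x$ for $Aq^\#$, started from the far field as in \cite[Lemma 4.5]{CS}, has the coefficient $|A'|/A$. This is not integrable at an end where $A\to0$. The proof above uses $A'/A$ only on bounded intervals.
\end{remark}

\section{Convergence to Entropy Solutions}\label{sec:conv}

We now prove Theorem \ref{thm:main}. If $\rho_0\equiv0$, then $U\equiv0$ is a solution with constant relative energy. Assume that $\rho_0\not\equiv0$.

\smallskip
1. \emph{Compactness.} Let $\psi\in C_c^2(\R)$. By \eqref{bal}, \eqref{c1}, and \eqref{local}, the sequence $\eta^\psi(U^N)_t+q^\psi(U^N)_x$ is locally bounded in measures. By Proposition \ref{prop:high} and Corollary \ref{cor:cc}, $U^N\to U$ a.e.\ along a subsequence. Fatou's lemma shows that $E[U(t)]\le M(T)$ for a.e.\ $t\le T$, so that $U$ is state-valued. It also shows that $\rho^{\gamma+1}+\rho W^3\in L^1_\loc([0,\infty)\times\R)$. Since $|m|=(\rho|u|^3)^{1/3}\rho^{2/3}$, H\"older's inequality gives \eqref{Lp}.

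\smallskip
2. \emph{The nonlinear terms.} Let $\psi$ be convex with $\psi=o(\xi^2)$. By convexity, $\psi'=o(|\xi|)$. Hence each $H\in\{\eta^\psi,q^\psi,u\zeta^\psi\}$ satisfies
\begin{equation}\label{sub}
|H|\le\eps\rho W^3+M_\eps\rho\qquad\text{for every }\eps>0 .
\end{equation}
Consider the functions
\[
\big(|H(U^N)-H(U)|-\eps\rho^NW(U^N)^3\big)_+ .
\]
They tend to zero a.e.: on $\{\rho>0\}$ by continuity, and on $\{\rho=0\}$ by \eqref{sub}. They are bounded by $|H(U)|+M_\eps\rho^N$, which is locally equi-integrable. So they tend to zero in $L^1_\loc$. Since $\eps$ is arbitrary, Proposition \ref{prop:high} gives $H(U^N)\to H(U)$ in $L^1_\loc([0,\infty)\times\R)$.

The truncation term also tends to zero in $L^1_\loc$. Indeed, by \eqref{beta} and \eqref{sub},
\[
|\beta\zeta^\psi|\le|a|\,(\eps+M_\eps N^{-3})\,\rho W^3 .
\]
Finally, $\eta^\psi(U_0^N)\to\eta^\psi(U_0)$ in $L^1_\loc(\R)$ by dominated convergence.

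\smallskip
3. \emph{The equations.} Use $A\phi$ as the test function in \eqref{ei}, and let $N\to\infty$. For $\phi\ge0$ we obtain
\[
\iint\Big((\eta^\psi\phi_t+q^\psi\phi_x)A-A'\,(u\zeta^\psi-q^\psi)\,\phi\Big)\,dx\,dt
+\int\eta^\psi(U_0)\,\phi(0,x)A\,dx\ge0 .
\]
This contains Definition \ref{def:sol}(ii). The choices $\psi=\pm1,\pm\xi$ give Definition \ref{def:sol}(i).

\smallskip
4. \emph{The energy at every time.} The energy bounds $U$ in $L^\infty(0,T;L^{2\gamma/(\gamma+1)}(K))$ for every bounded $K$. By the equations, $U$ has a representative that is weakly continuous in $t$ with values in these Lebesgue spaces. The functional $E$ is convex and lower semicontinuous, hence weakly lower semicontinuous. Therefore $E[U(t)]\le M(T)$ for every $t\le T$. Theorem \ref{thm:main} is proved. \qed

\section{Spherically Symmetric Solutions}\label{sec:sph}

To prove Theorem \ref{thm:sph}, we apply \S\ref{sec:approx} with $I_N=[1/N,N]$ and $\bar U\equiv0$. The approximate problem is still posed on the whole line, and $A_N$ is positive and nondecreasing. Put $E_0=\omega_nE_*[U_0]$.

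\smallskip
1. \emph{Uniform estimates.} Now $\bar\eta=\eta^*$, $\bar\zeta=\zeta^*\ge\eta^*$, and the right side of \eqref{enid} vanishes. As in the proof of Proposition \ref{prop:energy}, $U^N$ has bounded support for $t\le T$, and for a.e.\ $t$,
\begin{equation}\label{sphen}
\int\eta^*A_N\,dx+\int_{[0,t]\times\R}A_N\,dD+\int_0^t\!\!\int A_N\beta\zeta^*\,dx\,dt'\le E_0 .
\end{equation}
This gives \eqref{local} for compact $K\subset(0,\infty)$. Step 1 of the proof of Proposition \ref{prop:high} then bounds $\rho^{\gamma+1}$ in $L^1((0,T)\times K)$.

For the velocity, the geometric term has a favorable sign. By \eqref{bal}, Lemma \ref{lem:ent}(i), and $A_N'\ge0$,
\[
(A_N\eta^\#)_t+(A_Nq^\#)_x=A_N'(q^\#-u\zeta^\#)-A_N(\beta\zeta^\#+D^{\psi_\#})\ge-MA_N(\beta\zeta^*+D).
\]
Let $0<x_1<x_2$. Multiply by the continuous function of $x$ that is $0$ for $x\le x_1$, is $1$ for $x\ge x_2$, and is linear in between. Integrating, and using $|\eta^\#|\le M\eta^*$ and \eqref{sphen}, we find
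\begin{equation}\label{flux}
\frac{1}{x_2-x_1}\int_0^T\!\!\int_{x_1}^{x_2}\rho W^3A_N\,dx\,dt\le M(\gamma)\,E_0 .
\end{equation}

\smallskip
2. \emph{The limit.} The four steps of \S\ref{sec:conv} now apply in $x>0$. They give an entropy solution there, which satisfies \eqref{Lp}. By \eqref{sphen}, $E_*[U(t)]\le E_*[U_0]$ for every $t$. By Fatou's lemma, the limit satisfies \eqref{flux} with $A$ in place of $A_N$.

\smallskip
3. \emph{The origin.} Let $\phi\in C_c^\infty([0,T)\times[0,\infty))$ and $\chi_\eps=\min\{1,(x/\eps-1)_+\}$. Use $\phi\chi_\eps$ as the test function in Definition \ref{def:sol}(i). For every $k\ge1$, we have $\rho(W+W^2)\le\frac2k\rho W^3+M_k$. By \eqref{flux}, the terms containing $\chi_\eps'$ are thus bounded by
\[
\frac M\eps\int_0^T\!\!\int_\eps^{2\eps}\rho\,(W+W^2)A\,dx\,dt\le\frac Mk+M_k\,A(2\eps).
\]
Since $A(0)=0$ and $k$ is arbitrary, they tend to zero as $\eps\to0$.

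The other terms converge by the energy bound and dominated convergence, except possibly $\iint pA'\phi\chi_\eps\,dx\,dt$. For $\phi\ge0$, this term increases as $\eps\downarrow0$, and the momentum identity shows that its limit is finite. Hence $pA'$ is locally integrable up to $x=0$, and the term converges for every $\phi$. This proves Theorem \ref{thm:sph}. \qed

\end{document}
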